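\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sw}{Sw}

\begin{document}

\title{Schur indices in Lafforgue's theorem}
\author{Claude}
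\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety of dimension $d$ over a finite field $\F_q$, let $\cL$ be an irreducible lisse $\Qlb$-sheaf of rank $r$ on $X$ with determinant of finite order, and let $E$ be its field of Frobenius traces. By a theorem of Chin, all the companions $\cL_\lambda$ of $\cL$ are defined over the completions of one finite extension $F$ of $E$. We prove that the Schur index of $\cL_\lambda$ divides the order at $T=q^{-d}$ of the reduction modulo $\lambda$ of the $L$-function of $\cL\otimes\cL^\vee$. Thus $E$ has to be enlarged only at the prime divisors of one adjoint $L$-value $\Delta$, and $F$ can be taken to be an explicit radical extension of the least possible degree, a divisor of $r$. We also prove an integral statement which holds at every $\lambda$, the divisors of $\Delta$ included: on an affine curve, the algebra spanned by the monodromy of any stable lattice $\Lambda$ contains $(c\Delta)^N\End(\Lambda)$, where $c$ and $N$ depend only on $r$.
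\end{abstract}

\maketitle

\section*{Introduction}

L.~Lafforgue's proof of the Langlands correspondence for $\GL_r$ over function fields shows that an irreducible $\ell$-adic sheaf on a curve, with determinant of finite order, has a companion at every other prime different from the characteristic. Together with later work of Chin, Deligne and Drinfeld, it gives the following result. Throughout, $\F_q$ has characteristic $p\neq\ell$, and varieties are geometrically connected and of positive dimension.

\begin{thm}[{\cite[VII.6, VII.7]{L}, \cite{D2}, \cite{Dr1}, \cite{C}}]
Let $X$ be a normal variety over $\F_q$, and let $\cL$ be an irreducible lisse $\Qlb$-sheaf of rank $r$ on $X$, with determinant of finite order.
\begin{enumerate}
\item[(1)] The sheaf $\cL$ is pure of weight $0$. The coefficients of the polynomials $\det(1-T\Frob_x,\cL)$, for $x$ a closed point of $X$, generate a number field $E$.
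\item[(2)] If $X$ is smooth, then $\cL$ has a \emph{companion} at each finite place $\lambda\nmid p$ of $E$: a semisimple lisse $\overline E_\lambda$-sheaf $\cL_\lambda$ on $X$ with the same polynomials $\det(1-T\Frob_x)$.
\item[(3)] If $X$ is smooth, then $E$ has a finite extension $F$ such that $\cL_\lambda$ is defined over $F_\mu$ for all $\lambda\nmid p$ and all places $\mu\mid\lambda$ of $F$.
\end{enumerate}
\end{thm}

Part (3) is Chin's theorem. He proves it for normal $X$, provided that (1) and (2) hold for all such sheaves on all finite \'etale covers of $X$. His field $F$ is a compositum of trace fields and fields of Frobenius eigenvalues of auxiliary sheaves, which are produced by Brauer induction.

The obstruction to taking $F=E$ at $\lambda$ is the \emph{Schur index} $m_\lambda$, the least degree of an extension of $E_\lambda$ over which $\cL_\lambda$ is defined. It is known that $m_\lambda=1$ for almost all $\lambda$. Indeed $\cL_\lambda$ has absolutely irreducible reduction for almost all $\lambda$, by Drinfeld \cite[Appendix E]{Dr2} and B\"ockle, Gajda and Petersen \cite[\S6]{BGP}. Their argument lifts residual representations to characteristic zero and appeals to the finiteness of the set of automorphic forms of bounded conductor. It does not identify the excluded places, and it gives no information at them. For related results on monodromy groups, and over number fields, see \cite{Hu} and \cite{BH}.

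We show that the Schur indices, and the integral structure at all places, are governed by a single value of an $L$-function. Here is the simplest case.

\begin{thm}
Let $X$ be a smooth affine curve, let $\cL$ be as above and geometrically irreducible, and put
\[
\Delta=\det\bigl(1-q^{-1}\Frob,\ H^1_c(X\otimes\overline\F_q,\cL\otimes\cL^\vee)\bigr)\in E^\times .
\]
If $\lambda\nmid p$ does not divide $\Delta$, then $\cL_\lambda$ is defined over $E_\lambda$. If $a\in E^\times$ has valuation $1$ at all the other places $\lambda\nmid p$, then \textup{(3)} holds with $F=E(a^{1/r})$.
\end{thm}

For the general statement we need to define $\Delta$ in any dimension.

\begin{defn}
Let $X$ be a normal variety of dimension $d$ over $\F_q$, and let $\cF$ be a lisse $\Qlb$-sheaf on $X$, pure of weight $0$. Put
\[
Z(X,\cF;T)=\prod_x\det\bigl(1-T^{\deg x}\Frob_x,\ \cF\otimes\cF^\vee\bigr)^{-1}.
\]
If $\cF$ is irreducible, this is a rational function with a simple pole at $q^{-d}$ (Proposition~\ref{p:pole}). We then write it in lowest terms as
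\[
Z(X,\cF;T)=\frac{P(T)}{(1-q^dT)\,Q(T)},\qquad P(0)=Q(0)=1,
\]
and we set $\Delta(X,\cF)=P(q^{-d})\,Q(q^{-d})\neq0$.
\end{defn}

\begin{mainthm}
Let $X$ be a normal variety of dimension $d$ over $\F_q$. Let $\cL$ be an irreducible lisse $\Qlb$-sheaf of rank $r$ on $X$, with determinant of finite order, and let $E$ be as in \textup{(1)}. Let $\Sigma$ be the set of finite places $\lambda\nmid p$ of $E$ at which $\cL$ has a companion; it contains all of them if $X$ is smooth. Then $\Delta(X,\cL)$ lies in $E^\times$ and is integral at each $\lambda\in\Sigma$, and the following assertions hold.
\begin{enumerate}
\item[(A)] For $\lambda\in\Sigma$, the Schur index $m_\lambda$ divides $r$, and it divides the order at $T=q^{-d}$ of the reduction of $Z(X,\cL;T)$ modulo $\lambda$. In particular, $\cL_\lambda$ is defined over $E_\lambda$ unless $\lambda$ divides $\Delta(X,\cL)$.

\item[(B)] Let $m$ be the least common multiple of the $m_\lambda$, so that $m\mid r$. Let $a\in E^\times$ have valuation $1$ at each $\lambda\in\Sigma$ dividing $\Delta(X,\cL)$, and put $F=E(a^{1/m})$. Then $[F:E]=m$, and $\cL_\lambda$ is defined over $F_\mu$ for all $\lambda\in\Sigma$ and all $\mu\mid\lambda$. Every finite extension of $E$ with the latter property has degree divisible by $m$.

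\item[(C)] There are positive integers $c$ and $N$, depending only on $r$, with the following property. Let $C\to X$ be a smooth affine curve over a finite extension of $\F_q$ on which $\cL$ remains irreducible, and put $\Delta_C=\Delta(C,\cL|_C)$. Let $\lambda\in\Sigma$, let $\cO$ be the ring of integers of a finite extension of $E_\lambda$ over which $\cL_\lambda$ is defined, let $\Lambda$ be any $\pi_1(X)$-stable $\cO$-lattice in a geometric stalk, and let $R\subset\End(\Lambda)$ be the $\cO$-span of the image of $\pi_1(X)$. Then:
\begin{enumerate}
\item[(i)] $R=\End(\Lambda)$ if $\lambda$ does not divide $\Delta_C$;
\item[(ii)] $(c\Delta_C)^N\End(\Lambda)\subset R$ in all cases;
\item[(iii)] $\Delta_C\End(\Lambda)\subset R$ if the Jordan--H\"older factors under $\pi_1(C)$ of the reduction of $\Lambda$, taken over an algebraic closure of the residue field, remain irreducible and pairwise non-isomorphic on the geometric fundamental group of $C$.
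\end{enumerate}
\end{enumerate}
\end{mainthm}

Curves as in (C) always exist: apply \cite[Proposition 2.17]{Dr1} to the smooth locus of $X$. Parts (A) and (B) contain Chin's theorem, with no hypothesis on the covers of $X$. Part (C) contains an isogeny estimate. If $\Lambda'\subset\Lambda$ is a second stable lattice which contains a primitive vector of $\Lambda$, then (ii) gives $(c\Delta_C)^N\Lambda\subset\Lambda'$, and in case (iii) we get $\Delta_C\Lambda\subset\Lambda'$.

The new assertions are (A) and (C). That some extension of degree $m$ suffices is a formal consequence of the finiteness result quoted above. The degree $m=r$ occurs for every $r$ and every $p$; see the remark in \S2.

Several questions are left open. We do not construct companions on singular varieties, so for these it remains Deligne's conjecture \cite[(1.2.10)]{D1} that $\Sigma$ contains every $\lambda\nmid p$. We do not treat the places over $p$, nor the reciprocity law over all places conjectured in \cite[Appendix E]{Dr2}. We do not compute $c$ and $N$, and we do not know whether the conclusion of (iii) always holds.

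The model for (C) is an irreducible representation of degree $r$ of a finite group $G$, for which Schur's orthogonality relations give the conclusion of (iii) with $\#G/r$ in place of $\Delta_C$. That adjoint $L$-values detect congruences is an idea of Hida \cite{Hi}. The study of Frobenius acting on the deformations of a representation of the geometric fundamental group goes back to de Jong \cite{dJ}.

The proof of the Main Theorem is in \S4. It rests on Proposition~\ref{p:pole} of \S1, Proposition~\ref{p:schur} of \S2, and Propositions~\ref{p:unit}, \ref{p:all} and~\ref{p:free} of \S3.

\section{The Adjoint $L$-function}

Let $X$ be a normal variety of dimension $d$ over $\F_q$. We write $\overline X=X\otimes\overline\F_q$, $\Gamma=\pi_1(X)$ and $\Gamma_0=\pi_1(\overline X)$, so that $\Gamma/\Gamma_0=\widehat\Z$. We fix a lift $\Phi\in\Gamma$ of the geometric Frobenius. If $V$ is the representation of $\Gamma$ attached to a lisse sheaf $\cF$, then $\cF\otimes\cF^\vee$ corresponds to $\End(V)$ with the conjugation action. Group cohomology is always continuous cohomology.

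\begin{prop}\label{p:pole}
Let $\cF$ be a semisimple lisse $\Qlb$-sheaf on $X$, pure of weight $0$. Then $Z(X,\cF;T)$ is a rational function whose zeros and poles are $\ell$-adic units. It has a pole of order $\dim\End_\Gamma(V)$ at $T=q^{-d}$. In particular this pole is simple if and only if $\cF$ is irreducible.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:pole}]
By Grothendieck's trace formula,
\[
Z(X,\cF;T)=\prod_{j=0}^{2d}\det\bigl(1-T\Frob,\ H^j_c(\overline X,\cF\otimes\cF^\vee)\bigr)^{(-1)^{j+1}}.
\]
The eigenvalues of Frobenius are units because the compact group $\widehat\Z$ acts continuously. By \cite[(3.3.4)]{D1} the group $H^j_c$ has weights at most $j$, so $q^d$ can be an eigenvalue only for $j=2d$. We have $H^{2d}_c=\End(V)_{\Gamma_0}(-d)$. The representation $\End(V)$ of $\Gamma$ is semisimple, hence so is its quotient $\End(V)_{\Gamma_0}$. The multiplicity of the eigenvalue $1$ of $\Phi$ on this quotient is therefore $\dim\End(V)_\Gamma=\dim\End_\Gamma(V)$.
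\end{proof}

\begin{prop}\label{p:curve}
Let $X$ be a smooth affine curve, and let $\cF$ be irreducible and pure of weight $0$.
\begin{enumerate}
\item[(i)] We have $\cd_\ell(\Gamma_0)\le1$, and $H^2(\Gamma_0,M)=0$ for every finitely generated $\Z_\ell$-module $M$ with a continuous action of $\Gamma_0$.
\item[(ii)] The eigenvalues $\beta$ of $\Phi$ on $H^0(\Gamma_0,\End V)\oplus H^1(\Gamma_0,\End V)$ are $\ell$-adic units. The eigenvalue $1$ occurs once in $H^0$ and does not occur in $H^1$. Up to an $\ell$-adic unit,
\[
\Delta(X,\cF)=\prod_{\beta\ne1}(1-\beta),
\]
the eigenvalues being counted with multiplicity.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:curve}]
For a finite $\ell$-primary module $M$, the map $H^j(\Gamma_0,M)\to H^j(\overline X,M)$ is bijective for $j\le1$ and injective for $j=2$. Its target is finite, and vanishes for $j=2$ because $\overline X$ is an affine curve. This proves (i), after a passage to the limit.

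We have $H^0_c(\overline X,\cF\otimes\cF^\vee)=0$. The group $H^1_c$ has weights at most $1$, while $H^2_c$ is pure of weight $2$. So there is no cancellation in the trace formula: the reciprocal roots $\gamma$ of $P$ are the eigenvalues on $H^1_c$, and those of $(1-qT)Q$ are the eigenvalues on $H^2_c$. The sheaf $\cF\otimes\cF^\vee$ is self-dual, so by Poincar\'e duality the numbers $\beta$ are the numbers $q/\gamma$. Hence $\Delta(X,\cF)=\prod_{\beta\neq1}(1-\beta^{-1})$, and (ii) follows from Proposition~\ref{p:pole}.
\end{proof}

\section{Descent of Coefficients}

Let $K_0\subset\Qlb$ be a finite extension of $\Q_\ell$, with ring of integers $\cO_0$, uniformizer $\pi_0$ and residue field $k_0$. Let $\cF$ be an irreducible lisse $\Qlb$-sheaf of rank $r$ on the normal variety $X$. Assume that the corresponding representation $\rho\colon\Gamma\to\GL(V)$ has all its traces in $K_0$. Let $A\subset\End(V)$ be the $K_0$-span of $\rho(\Gamma)$. The first lemma is standard; compare \cite[Lemma 2.7]{Dr1}.

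\begin{lem}\label{l:brauer}
The algebra $A$ is central simple over $K_0$, and $A\otimes_{K_0}\Qlb=\End(V)$. Its index $m_0$ divides $r$. The sheaf $\cF$ is defined over a finite extension $K$ of $K_0$ if and only if $m_0$ divides $[K:K_0]$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:brauer}]
By Burnside's theorem, $\End(V)$ has a basis $\rho(g_1),\dots,\rho(g_{r^2})$. The matrix $(\Tr\rho(g_ig_j))$ is invertible and has entries in $K_0$. Since the numbers $\Tr\rho(gg_j)$ lie in $K_0$, every $\rho(g)$ has its coordinates in $K_0$. This proves the first assertion, and $A$ has degree $r$. Now $\rho$ is defined over $K$ exactly when $K$ splits $A$. Over a local field this means that $m_0\mid[K:K_0]$.
\end{proof}

Chin descends a representation by means of a Frobenius eigenvalue of multiplicity one. The next proposition lets us use the simple pole of $Z(X,\cF;T)$ in its place.

\begin{prop}\label{p:schur}
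The series $Z(X,\cF;T)$ lies in $1+T\cO_0[[T]]$. Its reduction modulo $\pi_0$ is a rational function, whose order at every point $T=\alpha\in k_0^\times$ is divisible by $m_0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:schur}]
The $\cO_0$-span of the compact group $\rho(\Gamma)$ is an order of $A$. Choose a maximal order $M$ containing it. Then $M$, with the conjugation action, is a $\Gamma$-stable $\cO_0$-form of $\End(V)$. This gives the first assertion.

Let $J$ be the radical of $M$. By the structure theory of maximal orders over a local field \cite[\S\S14, 17]{R}, we have $J^{m_0}=\pi_0M$, and $M/J$ is a matrix algebra over an extension $k'$ of $k_0$ of degree $m_0$. So $M/\pi_0M$ has a $\Gamma$-stable filtration with quotients
\[
M_i=J^i/J^{i+1},\qquad 0\le i<m_0 .
\]
Left multiplication by the centre of $M/J$ makes $M_i$ a $k'$-vector space.

The action of $\Gamma$ on $M_i$ is $k'$-linear. Indeed, let $z\in M$ be central modulo $J$, let $x\in J^i$, and let $g\in\rho(\Gamma)\subset M^\times$. Then $gzg^{-1}\equiv z$ modulo $J$, and therefore
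\[
g(zx)g^{-1}=(gzg^{-1})(gxg^{-1})\equiv z\,(gxg^{-1})\pmod{J^{i+1}}.
\]

Regard $M_i$ as a lisse sheaf of $k_0$-vector spaces on $X$. The reduction of $Z(X,\cF;T)$ is the product of the $L$-functions of these sheaves. By the trace formula with finite coefficients \cite[Fonctions $L$ mod $\ell^n$, Th\'eor\`eme 2.2]{SGA}, it equals
\[
\prod_{i,j}\det\nolimits_{k_0}\bigl(1-T\Frob,\ H^j_c(\overline X,M_i)\bigr)^{(-1)^{j+1}}.
\]
Its order at $\alpha$ is thus a signed sum of the $k_0$-dimensions of the generalized eigenspaces of Frobenius for the eigenvalue $\alpha^{-1}$. The field $k'$ acts on each $H^j_c(\overline X,M_i)$ and commutes with Frobenius. So these eigenspaces are $k'$-vector spaces, and their dimensions over $k_0$ are multiples of $m_0$.
\end{proof}

\begin{rem}
The index can equal $r$. Let $r\ge2$, and choose a power $q$ of $p$ and a prime $\ell$ such that $q$ has order $r$ modulo $\ell$; this is possible by Zsigmondy's theorem. The tame fundamental group of $X=\mathbb G_m$ over $\F_q$ has generators $s,t$ with the relation $tst^{-1}=s^q$. Let $\zeta$ and $\omega$ be roots of unity of orders $\ell$ and $\ell-1$. Send $s$ to the diagonal matrix with entries $\zeta,\zeta^q,\dots,\zeta^{q^{r-1}}$, and $t$ to a monomial matrix which satisfies the relation and has $r$-th power $\omega$. This defines an irreducible sheaf $\cF$ with finite monodromy.

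Its traces generate over $\Q_\ell$ the subfield $K_0$ of index $r$ in $\Q_\ell(\zeta)$, and $A$ is the cyclic algebra attached to $\Q_\ell(\zeta)/K_0$ and $\omega$. This extension is totally ramified with residue field $\F_\ell$, so a unit which is a norm reduces to an $r$-th power. As $\omega$ generates $\F_\ell^\times$, the index of $A$ is $r$.

A geometrically non-trivial Kummer sheaf on $\mathbb G_m$ has no cohomology, so here
\[
Z(X,\cF;T)=\frac{1-T^r}{1-q^rT^r},\qquad \Delta(X,\cF)=r\,(1-q^{-r}).
\]
The pole does disappear modulo $\ell$. For $q=r=2$ and $\ell=3$ the trace field is $\Q$, we have $\Delta=3/2$, and $3$ is exactly the odd prime at which the Schur index is not $1$. In general, however, a divisor of $\Delta$ can have Schur index $1$, as sheaves of rank one show.
\end{rem}

\section{Stable Lattices}

In this section $K$ is a finite extension of $\Q_\ell$, with ring of integers $\cO$, uniformizer $\pi$ and residue field $k$. Let $X$ be a smooth affine curve over $\F_q$. Let $\cF$ be an irreducible lisse $\Qlb$-sheaf of rank $r$ on $X$, pure of weight $0$ and defined over $K$. We now write $\rho\colon\Gamma\to\GL(V)$ for the representation over $K$, and we fix a stable lattice $\Lambda\subset V$. Put $\varphi=\rho(\Phi)$ and $\Delta=\Delta(X,\cF)\in\cO$. Let
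\[
R_0\subset R\subset\End(\Lambda)
\]
be the $\cO$-spans of $\rho(\Gamma_0)$ and $\rho(\Gamma)$. The inclusions that we shall prove can be checked after a finite extension of $K$, and we make such extensions freely.

We begin with the case in which $\Delta$ is a unit.

\begin{lem}\label{l:rigid}
Let $\Pi$ be a profinite group with $\cd_\ell(\Pi)\le1$, and let $\sigma\colon\Pi\to\GL_r(\cO)$ be a continuous representation which is absolutely irreducible over $K$. If $H^1(\Pi,\mathrm M_r(K))=0$ for the conjugation action, then $\sigma(\Pi)$ spans $\mathrm M_r(\cO)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:rigid}]
By Burnside's theorem and Nakayama's lemma, it is enough to show that the reduction $\bar\sigma$ is absolutely irreducible. Suppose that it is not. After enlarging $K$ and changing basis, $\bar\sigma$ has values in $B(k)$, where $B\ne\GL_r$ is a group of block upper triangular matrices.

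Since $\cd_\ell(\Pi)\le1$, continuous homomorphisms from $\Pi$ lift along any surjection of profinite groups with pro-$\ell$ kernel \cite[I.3.4]{S}. So $\bar\sigma$ lifts to some $\sigma'\colon\Pi\to B(\cO)$. The pair $(\sigma,\sigma')$ is a representation over $\cO\times_k\cO$. The map
\[
\cO[[t]]\longrightarrow\cO\times_k\cO,\qquad f\mapsto(f(0),f(\pi))
\]
induces a surjection on $\GL_r$ with pro-$\ell$ kernel. Lifting again, we get $\sigma_t\colon\Pi\to\GL_r(\cO[[t]])$, which specializes to $\sigma$ at $t=0$ and to $\sigma'$ at $t=\pi$.

We claim that $\sigma_t$ is conjugate to $\sigma$ over $K[t]/(t^j)$ for every $j\geq1$. This is clear for $j=1$. If it holds for $j$, then over $K[t]/(t^{j+1})$ a conjugate of $\sigma_t$ has the form $(1+t^jz)\sigma$, where $z\colon\Pi\to\mathrm M_r(K)$ is a continuous cocycle. By hypothesis $z$ is a coboundary, so a further conjugation removes it.

It follows that $\Tr\sigma_t(g)$ is a constant power series for each $g$. Hence $\sigma'$ and $\sigma$ have the same character. This is impossible, because $\sigma'$ is reducible and $\sigma$ is not.
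\end{proof}

\begin{prop}\label{p:unit}
If $\Delta$ is a unit, then $R=\End(\Lambda)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:unit}]
Write $\widehat\Z=\Z_\ell\times\Z'$, and let $\Pi\subset\Gamma$ be the inverse image of $\Z'$. The quotient $\Pi/\Gamma_0=\Z'$ has order prime to $\ell$. Hence $\cd_\ell(\Pi)=\cd_\ell(\Gamma_0)\le1$ by \cite[I.3.3]{S}, and
\[
H^j(\Pi,\End V)=H^j(\Gamma_0,\End V)^{\Z'}.
\]
On these spaces $\Phi$ acts through the pro-$\ell$ group $\Z_\ell$, so its eigenvalues are congruent to $1$ modulo the maximal ideal. As $\Delta$ is a unit, Proposition~\ref{p:curve}(ii) shows that the only eigenvalue congruent to $1$ is the simple eigenvalue $1$ in degree $0$. Thus $H^0(\Pi,\End V)=K$ and $H^1(\Pi,\End V)=0$.

The restriction of $\rho$ to the normal subgroup $\Pi$ is semisimple, so it is absolutely irreducible. Now apply Lemma~\ref{l:rigid}.
\end{proof}

When $\Delta$ is not a unit, we shall show that it bounds the logarithmic derivative of the discriminant of $R_0$ along all first-order deformations of this algebra. To pass from the derivative to the discriminant itself we use the next lemma. It is a form of the {\L}ojasiewicz gradient inequality which is uniform in $\ell$ and $K$, and we prove it by the usual method of resolution of singularities.

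\begin{lem}\label{l:loj}
Let $Y\subset\mathbb A^n_\Q$ be a closed subscheme, and let $f\in\Z[x_1,\dots,x_n]$ be such that $Y_f=Y\cap\{f\ne0\}$ is smooth. There are positive integers $c$ and $N$, depending only on $Y$ and $f$, with the following property. Let $\ell$ and $K$ be arbitrary, let $y\in Y_f(K)\cap\cO^n$, and let $\delta\in\cO$ satisfy
\[
\delta\cdot df_y(v)\in f(y)\,\cO\qquad\text{for all }v\in T_yY\cap\cO^n .
\]
Then $f(y)$ divides $(c\delta)^N$ in $\cO$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:loj}]
We may replace $Y$ by the reduced closure of $Y_f$. By Hironaka's theorem there is a smooth closed subscheme $W\subset Y\times\mathbb P^M$ such that $W\to Y$ is an isomorphism over $Y_f$, and such that the divisor of $f$ on $W$ has strict normal crossings. Let $w_0,\dots,w_M$ be homogeneous coordinates on $\mathbb P^M$. Cover $W$ by finitely many affine open sets $W_j=\{h_j\ne0\}$, with $h_j\in\Q[x][w]$ homogeneous of positive degree in $w$. We choose them so small that each $W_j$ has \'etale coordinates $z_i$ in which
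\[
f=u\prod_i z_i^{a_i},\qquad u\text{ invertible on }W_j,\quad a_i\ge0 .
\]

By the Nullstellensatz there are identities $w_s^{e}=\sum_jg_{sj}h_j$ on the cone over $W$, with $g_{sj}\in\Q[x][w]$. Let $c_0$ be a common denominator of the $g_{sj}$. Lift $y$ to $\tilde y\in W(K)$, and scale its homogeneous coordinates so that they lie in $\cO$ and one of them is a unit. The identities give $|h_j(\tilde y)|\ge|c_0|$ for some $j$. Fix such a $j$.

A regular function on $W_j$ is a polynomial divided by a power of $h_j$. So its value at $\tilde y$ becomes integral after multiplication by a positive integer which depends only on the function. Hence there is a positive integer $c_1$, independent of $\ell$, $K$, $y$ and $j$, such that the values at $\tilde y$ of the finitely many functions
\[
u^{-1},\qquad u^{-1}\,\partial u/\partial z_i,\qquad \partial x_s/\partial z_i
\]
lie in $c_1^{-1}\cO$.

The vector $v_i=c_1(\partial x_s/\partial z_i)_s(\tilde y)$ then lies in $T_yY\cap\cO^n$. For $a_i>0$ we have
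\[
df_y(v_i)/f(y)\equiv c_1a_i/z_i(\tilde y)\pmod{\cO}.
\]
The hypothesis gives $\delta c_1a_i/z_i(\tilde y)\in\cO$. Therefore $f(y)$ divides $c_1\prod_{a_i>0}(\delta c_1a_i)^{a_i}$. There are only finitely many charts, so the lemma follows.
\end{proof}

\begin{prop}\label{p:all}
There are positive integers $c$ and $N$, depending only on $r$, such that
\[
(c\Delta)^N\End(\Lambda)\subset R .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:all}]
The restriction of $V$ to $\Gamma_0$ is semisimple. Enlarge $K$ so that its constituents are absolutely irreducible. Then $\End_{\Gamma_0}(V)$ is a product of matrix algebras, and only the scalars in it commute with $\varphi$. So $\varphi$ permutes the factors transitively. Each factor is $K$, because an automorphism of $\mathrm M_e(K)$ fixes a subalgebra of dimension at least $e$. Thus $V=\bigoplus V_i$, where the $V_i$ are pairwise non-isomorphic irreducible representations of $\Gamma_0$, permuted transitively by $\varphi$. The algebra $R_0$ is an order in
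\[
S=\prod_i\End(V_i),
\]
and it is normalized by $\varphi$. Put $n=\dim S\le r^2$.

\smallskip
\emph{Step 1: a linear form invariant under Frobenius.} Let $\cD$ be the space of continuous maps $D\colon\Gamma_0\to S$ such that
\[
D(gh)=D(g)\rho(h)+\rho(g)D(h).
\]
Call $D$ \emph{inner} if $D(g)=\xi\rho(g)-\rho(g)\xi$ for some $\xi\in S$. Sending $D$ to the cocycle $g\mapsto D(g)\rho(g)^{-1}$ identifies the quotient of $\cD$ by the inner elements with $H^1(\Gamma_0,S)$. Frobenius acts by $(\Phi D)(g)=\varphi D(\Phi^{-1}g\Phi)\varphi^{-1}$.

Let $\cD_1\subset\cD$ be the $\cO$-submodule of those $D$ for which there is a $K$-linear map $\eta\colon S\to S$ with
\begin{equation}\label{e:eta}
D(g)-\eta(\rho(g))\in R_0\qquad\text{for all }g\in\Gamma_0 .
\end{equation}
Two choices of $\eta$ differ by a map which preserves the lattice $R_0$. So there is a well-defined $\cO$-linear form
\[
\tau\colon\cD_1\to K/\cO,\qquad \tau(D)=\Tr(\eta).
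\]
An inner $D$ lies in $\cD_1$, with $\eta=\operatorname{ad}\xi$, and $\tau(D)=0$ because $S$ is a product of matrix algebras. If $\eta$ serves for $D$, then its conjugate by $\operatorname{Ad}\varphi$ serves for $\Phi D$. So $\cD_1$ is stable under $\Phi$, and $\tau(\Phi D)=\tau(D)$.

Let $\chi\in\cO[T]$ be the characteristic polynomial of $\Phi$ on $H^1(\Gamma_0,\End V)$. Since $S$ is a direct summand of the semisimple $\Gamma$-module $\End(V)$, the operator $\chi(\Phi)$ kills $H^1(\Gamma_0,S)$. For $D\in\cD_1$ the element $\chi(\Phi)D$ is therefore inner, and $\chi(1)\tau(D)=\tau(\chi(\Phi)D)=0$. By Proposition~\ref{p:curve}(ii), $\chi(1)$ divides $\Delta$. Hence
\begin{equation}\label{e:tau}
\Delta\cdot\tau=0 .
\end{equation}

\smallskip
\emph{Step 2: the discriminant of $R_0$.} Let $Y\subset\mathbb A^{n^3}_\Q$ be the scheme of associative multiplications on a vector space with basis $e_1,\dots,e_n$. Let $f$ be the determinant of the matrix whose $(i,j)$ entry is the trace of left multiplication by $e_ie_j$. The tangent space of $Y$ at a point is the space of Hochschild $2$-cocycles of the corresponding algebra. At a geometric point of $Y_f$ the trace form is non-degenerate, so the algebra is semisimple and every $2$-cocycle is a coboundary. The tangent space of $Y$ there is thus the tangent space of the $\GL_n$-orbit. This shows that $Y_f$ is smooth.

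An $\cO$-basis of $R_0$ defines a point $y\in Y_f(K)$ with integral coordinates. An integral tangent vector at $y$ is a $2$-cocycle $v\colon R_0\times R_0\to R_0$. Over $K$ it is a coboundary:
\[
v(a,b)=\eta(a)b+a\eta(b)-\eta(ab)
\]
for some $K$-linear map $\eta\colon S\to S$. Over $K[\epsilon]/(\epsilon^2)$, the map $1+\epsilon\eta$ is an isomorphism from the algebra with product $ab+\epsilon v(a,b)$ to $S[\epsilon]$. So the discriminant of the deformed algebra is $f(y)\det(1+\epsilon\eta)^2$, that is,
\begin{equation}\label{e:dlog}
df_y(v)=2\Tr(\eta)\,f(y).
\end{equation}

Consider the continuous $1$-cochain $g\mapsto\eta(\rho(g))\rho(g)^{-1}$ of $\Gamma_0$ with values in $S$. Its coboundary is $(g,h)\mapsto v(\rho(g),\rho(h))\rho(gh)^{-1}$, which has values in $R_0$. By Proposition~\ref{p:curve}(i) we have $H^2(\Gamma_0,R_0)=0$. So the cochain becomes a cocycle after we subtract a cochain with values in $R_0$. In other words, some $D\in\cD$ satisfies \eqref{e:eta} for this $\eta$.

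By \eqref{e:tau} we get $\Delta\Tr(\eta)\in\cO$. By \eqref{e:dlog}, the hypothesis of Lemma~\ref{l:loj} holds with $\delta=\Delta$. Hence $\theta=f(y)$ divides $(c\Delta)^{N_0}$. Since $n\le r^2$, we may take $c$ and $N_0$ to depend only on $r$.

\smallskip
\emph{Step 3: from $R_0$ to $R$.} If $R'$ is an order of $S$ containing $R_0$, then the trace form is integral on $R'\times R_0$, and so $\theta R'\subset R_0$. Let $\varepsilon_i\in S$ be the projector onto $V_i$. It is a central idempotent, so $R_0[\varepsilon_i]$ is an order and $\theta\varepsilon_i\in R_0$.

Let $x\in\End(\Lambda)$. Given $i$ and $j$, choose $e$ with $\varphi^eV_i=V_j$. The element $(\theta\varepsilon_i)\,x\,(\theta\varepsilon_j)\,\varphi^e$ lies in $\End(V_i)$ and preserves $\Lambda$. So it lies in the order $S\cap\End(\Lambda)$, and its product with $\theta$ lies in $R_0$. Hence $\theta^3\varepsilon_ix\varepsilon_j\in R_0\varphi^{-e}\subset R$. Summing over $i$ and $j$ gives $\theta^3x\in R$. The proposition follows, with $N=3N_0$.
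\end{proof}

When the reduction is multiplicity free, $R$ is a generalized matrix algebra as in \cite[Chapter 1]{BC}. Its deformations can then be written down, and this removes the constants.

\begin{prop}\label{p:free}
Suppose that the Jordan--H\"older factors of the $\Gamma$-module $\Lambda\otimes\bar k$ remain irreducible and pairwise non-isomorphic on $\Gamma_0$. Then $\Delta\End(\Lambda)\subset R$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:free}]
Enlarge $K$ so that these factors are defined over $k$. Then $R_0$ and $R$ have the same quotient modulo their radicals, a product of matrix algebras $\mathrm M_{r_i}(k)$ with $\sum r_i=r$. Lift its primitive central idempotents to orthogonal idempotents $\varepsilon_i\in R_0$ with sum $1$, and put $\Lambda_i=\varepsilon_i\Lambda$. Then $\Lambda_i$ has rank $r_i$, and $\varepsilon_iR_0\varepsilon_i=\End(\Lambda_i)$ by Nakayama's lemma.

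The element $u=\sum_i(\varphi\varepsilon_i\varphi^{-1})\varepsilon_i$ of $R_0$ is congruent to $1$ modulo the radical, so it is a unit. The automorphism $\varphi^{-1}u$ of $\Lambda$ commutes with every $\varepsilon_i$, so it lies in $R_0^\times$. Hence $\varphi\in R_0^\times$ and $R=R_0$.

Each $\varepsilon_iR\varepsilon_j$ is a non-zero bimodule over $\End(\Lambda_i)$ and $\End(\Lambda_j)$. Therefore
\[
R=\bigoplus_{i,j}\pi^{n_{ij}}\Hom(\Lambda_j,\Lambda_i),\qquad n_{ii}=0,\quad 0\le n_{ij}\le n_{il}+n_{lj}.
\]
Fix two indices $a$ and $b$, and put $n=n_{ab}+n_{ba}$. It is enough to show that $\pi^n$ divides $\Delta$.

Replacing each $\Lambda_i$ by $\pi^{n_{ia}}\Lambda_i$, we may assume that $n_{ia}=0$ for all $i$ and that $n_{ab}=n$. Put $h_i=n_{ib}$. Then $0=h_b\le h_i\le h_a=n$, and $n_{ij}\ge h_i-h_j$. So $R$ is contained in the order
\[
\cE=\bigoplus_{i,j}\pi^{\max(0,\,h_i-h_j)}\Hom(\Lambda_j,\Lambda_i).
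\]
Moreover $R$ and $\cE$ have the same blocks $(i,a)$ and $(i,b)$, for all $i$.

Let $0=t_0<\dots<t_s=n$ be the distinct values of the $h_i$, and put $d_\nu=t_\nu-t_{\nu-1}$ for $1\le\nu\le s$. Let $\kappa_\nu(i,j)$ be $1$ if $h_i\ge t_\nu>h_j$, and $0$ otherwise. Then
\[
\max(0,h_i-h_j)=\sum_\nu d_\nu\kappa_\nu(i,j),\qquad \kappa_\nu(i,l)+\kappa_\nu(l,j)-\kappa_\nu(i,j)\in\{0,1\}.
\]
Let $\eta_\nu$ be the endomorphism of $\End(V)$ which multiplies the block $(i,j)$ by $\pi^{-d_\nu}\kappa_\nu(i,j)$. Take $x,x'\in\cE$ in the blocks $(i,l)$ and $(l,j)$. Then $\eta_\nu(x)x'+x\eta_\nu(x')-\eta_\nu(xx')$ equals $0$ or $\pi^{-d_\nu}xx'$, according as the second expression in the display is $0$ or $1$. In the latter case $xx'\in\pi^{d_\nu}\cE$, by the first formula.

So $\eta_\nu$ induces a derivation $R\to\End(V)/\cE$, killed by $\pi^{d_\nu}$. This derivation defines a class in $H^1(\Gamma,\End(V)/\cE)$. Restricting these classes to $\Gamma_0$, we obtain an $\cO$-linear map
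\begin{equation}\label{e:inj}
\bigoplus_\nu\cO/\pi^{d_\nu}\longrightarrow H^1(\Gamma_0,\End(V)/\cE)^\Phi .
\end{equation}

This map is injective. Suppose that $\eta=\sum x_\nu\eta_\nu$ has trivial class. As $R_0=R$, there is $\xi\in\End(V)$ with $\eta(x)\equiv\xi x-x\xi$ modulo $\cE$ for all $x\in R$. Since $\eta$ vanishes on $\prod\End(\Lambda_i)\subset R$, the element $\xi$ is congruent modulo $\cE$ to $\sum\xi_i\varepsilon_i$ for some $\xi_i\in K$. On the blocks $(i,a)$ the map $\eta$ is zero, which gives $\xi_i-\xi_a\in\cO$ for all $i$. The blocks $(i,b)$ then give $\sum_{\nu\le\nu'}x_\nu\pi^{-d_\nu}\in\cO$ for every $\nu'$. Hence $x_\nu\in\pi^{d_\nu}\cO$ for every $\nu$.

Finally, $H^2(\Gamma_0,\cE)=0$. So $H^1(\Gamma_0,\End(V)/\cE)$ is the quotient of $H=H^1(\Gamma_0,\End V)$ by a $\Phi$-stable lattice. The length of the target of \eqref{e:inj} is therefore the valuation of $\det(1-\Phi,H)$, and this determinant divides $\Delta$. The source has length $n$.
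\end{proof}

\section{Proof of Main Theorem}

Let $X$, $\cL$, $E$ and $\Sigma$ be as in the statement. The series $Z(X,\cL;T)$ has coefficients in $E$ and is rational over $\Qlb$, so it is rational over $E$. Hence $P,Q\in E[T]$ and $\Delta(X,\cL)\in E^\times$.

Let $\lambda\in\Sigma$. We apply the results of \S\S1--3 with $\ell$ replaced by the residue characteristic of $\lambda$. The companion $\cL_\lambda$ has the same Frobenius polynomials as $\cL$. So it is pure of weight $0$, and $Z(X,\cL_\lambda;T)=Z(X,\cL;T)$. By Proposition~\ref{p:pole}, $\cL_\lambda$ is irreducible, and $P$ and $Q$ have $\lambda$-integral coefficients. In particular $P(q^{-d})$, $Q(q^{-d})$ and $\Delta(X,\cL)$ are integral at $\lambda$.

By the \v Cebotarev density theorem, all traces of $\pi_1(X)$ on $\cL_\lambda$ lie in $E_\lambda$. So \S2 applies with $K_0=E_\lambda$. By Lemma~\ref{l:brauer}, the Schur index $m_\lambda$ is the index of the algebra $A$, and it divides $r$. By Proposition~\ref{p:schur}, it divides the order at $q^{-d}$ of the reduction of $P(T)/\bigl((1-q^dT)Q(T)\bigr)$. If $\lambda$ does not divide $\Delta(X,\cL)$, then $P(q^{-d})$ and $Q(q^{-d})$ are both units at $\lambda$. The order is then $-1$, and so $m_\lambda=1$. This proves (A).

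By Lemma~\ref{l:brauer}, a finite extension $F$ of $E$ has the property in (B) if and only if
\[
m_\lambda\mid[F_\mu:E_\lambda]\qquad\text{for all }\lambda\in\Sigma\text{ and all }\mu\mid\lambda .
\]
If this holds, then summing over $\mu$ gives $m_\lambda\mid[F:E]$ for each $\lambda$, and so $m\mid[F:E]$. Now take $F=E(a^{1/m})$. If $m_\lambda>1$, then $\lambda$ divides $\Delta(X,\cL)$ by (A), so $T^m-a$ is an Eisenstein polynomial at $\lambda$. Thus $F$ has a single place above $\lambda$, of local degree $m$. The displayed condition therefore holds. Since $[F:E]\le m$, it follows that $[F:E]=m$. This proves (B). The same argument shows that $E(a^{1/r})$ satisfies the displayed condition.

Let $C$ be as in (C). The semisimplification of $\cL_\lambda|_C$ has the same function $Z$ as the irreducible sheaf $\cL|_C$. So $\cL_\lambda|_C$ is irreducible by Proposition~\ref{p:pole}, and $\Delta(C,\cL_\lambda|_C)=\Delta_C$. The lattice $\Lambda$ is stable under $\pi_1(C)$, and $R$ contains the span of the image of $\pi_1(C)$. Assertions (i), (ii) and (iii) now follow from Propositions~\ref{p:unit}, \ref{p:all} and~\ref{p:free} respectively. This proves (C), and with it the Main Theorem.

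If $X$ is an affine curve and $\cL$ is geometrically irreducible, then $H^2_c(\overline X,\cL\otimes\cL^\vee)$ has dimension one. So $Q=1$, and $P$ is the determinant of $1-T\Frob$ on $H^1_c$. This gives the theorem for curves stated in the introduction. \qed

\begin{rem}
The size of $\Delta_C$ is controlled by the conductor. Let $C$ have constant field $\F_q$, genus $g$ and $s$ geometric points at infinity, and let $\Sw$ be the total Swan conductor of $\cL|_C$. By the Grothendieck--Ogg--Shafarevich formula, the number $n=\deg P+\deg Q$ is at most $r^2(2g+s)+2r\Sw$. Each reciprocal root $\gamma$ of $PQ$ has all its complex absolute values at most $q$. By the bounds on the valuations of Frobenius eigenvalues in \cite[VII.6]{L}, the series $Z(C,\cL|_C;q^{2r-2}T)$ has algebraic integer coefficients. So $q^{2r-2}\gamma$ is an algebraic integer, by Fatou's lemma. Hence $q^{(2r-1)n}\Delta_C$ is a non-zero integer of $E$, all of whose conjugates have absolute value at most $q^{2rn}$.
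\end{rem}

\end{document}
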